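# Joint Source-Channel Coding with Fading Channel and Side Information: A Factor-Three Characterization and the Distortion Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is sent over a block-fading Gaussian channel to a receiver with block-fading side information. Only the receiver knows the two gains. Estella Aguerri and Gündüz bounded the minimum expected distortion from below by revealing the channel gain to the encoder, and found the distortion exponent for part of the Nakagami parameter range. Their bound is shown here to be achievable within a factor of 3, at every SNR, for every channel distribution and every continuous quasiconcave side information density. This gives the distortion exponent, and the exact order of the distortion, for all Nakagami parameters. For channel gains with a positive density, the bound is attained only when uncoded transmission attains it. Without quasiconcavity no constant factor is possible, but a logarithmic factor suffices, so the bound always gives the correct exponent.

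**Index Terms:** Distortion exponent, fading side information, hybrid digital-analog transmission, joint decoding, joint source-channel coding.

## I. Introduction

A sensor reporting under a deadline often knows neither the quality of its link nor how much the destination has already learned from other sources. One encoder must then serve every pair of channel and side information states. We study the resulting minimum expected distortion $ED^*$ in the Gaussian model of Estella Aguerri and Gündüz [1].

If both states are fixed, separate source and channel coding is optimal [3]. If only the side information fades, the problem reduces to Heegard-Berger source coding [4], [1], for which Ng *et al.* [5] showed that one layer suffices under quasiconcave fading. Revealing the channel gain to the encoder therefore gives a computable *partially informed encoder bound* $ED_{pi}\le ED^*$. Uncoded transmission attains it when the optimal source code uses no binning, for instance when the side information density is decreasing [1].

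When binning is useful, the known schemes rely on joint decoding [6] or on hybrid digital-analog (HDA) transmission [7], [8]; see also [10]. For Nakagami fading with shape parameters $L_c$ (channel) and $L_s$ (side information), they give the optimal distortion exponent if $L_c\ge1$ or $L_s\le1+L_c$ [1]. Everywhere else they fall strictly below the converse. The multi-antenna sequel [2] uses superposed layers with joint decoding, but treats only Rayleigh side information. Without side information, Tian *et al.* [11] characterized Gaussian source broadcast within factors that grow with the number of receivers. Reznic *et al.* [12] showed that, under bandwidth expansion, the point-to-point bounds cannot all be met at once.

In this paper we first prove that
$$ED_{pi}\le ED^*\le 3\,ED_{pi}$$
for every channel distribution and every continuous quasiconcave side information density (Theorem 1). The scheme is a layered hybrid code, in which a better channel both lowers the side information quality needed for decoding and refines the reconstruction. For arbitrary distributions we lose a factor logarithmic in $1/ED_{pi}$ (Theorem 2).

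We then ask whether the factor or the hypothesis can be removed, and show that neither can. For channel gains with a positive density, the uncoded case of [1] is the only quasiconcave case of equality (Theorem 3). Over arbitrary distributions, $ED^*/ED_{pi}$ is unbounded (Theorem 4). Both converses follow from one Fisher information inequality.

Finally, we show that for all $L_s,L_c>0$ the Nakagami distortion exponent is
$$\Delta^*=\min\{1,L_s+L_c\}+\min\{L_c,(1-1/L_s)^+\},\tag{1}$$
and we identify all logarithmic corrections (Theorem 5). For example, at $L_s=2$ and $L_c=1/2$ the best exponent in [1] is $4/3$, whereas $\Delta^*=3/2$.

Logarithms are natural, $(x)^+=\max\{x,0\}$, and $\succeq$ is the positive semidefinite order. We write $f\asymp g$ if $f/g$ stays between two positive constants. For a random $n\times n$ matrix $B$, we put $\langle B\rangle=\frac1n\mathrm E\operatorname{tr}B$.

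Section II gives the model and Section III the preliminary results. Section IV describes the scheme, which Section V analyzes at finite SNR. Section VI contains the converses, Section VII the high SNR analysis, and Section VIII the conclusions.

## II. System Model

The source $S^n$ has i.i.d. $\mathcal N(0,1)$ entries. The encoder maps it to $X^n\in\mathbb R^n$ with $\mathrm E\|X^n\|^2\le n$. The receiver observes the gains $H,\Gamma\ge0$ and
$$Y^n=\sqrt H\,X^n+N^n,\qquad T^n=\sqrt\Gamma\,S^n+Z^n.$$
The noises are standard Gaussian, and $S^n,N^n,Z^n,H,\Gamma$ are independent. We denote by $ED^*$ the limit, as $n\to\infty$, of the least achievable value of $\frac1n\mathrm E\|S^n-\hat S^n\|^2$.

Throughout, $G=1+\Gamma$ and $g=1+\gamma$. We call $\Gamma$ *quasiconcave* if it has a continuous quasiconcave density $p_\Gamma$ on $[0,\infty)$, where a pole at $0$ is allowed. The density of $G$ is then denoted by $p$.

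For a given encoder and state $(h,\gamma)$, let $D(h,\gamma)$ and $M(h,\gamma)$ be the minimum mean-squared errors (MMSE) per symbol in estimating $S^n$ and $X^n$. Both are continuous and nonincreasing in each argument, and $D\le1/g$. We put $d(h)=\mathrm E[D(h,\Gamma)]$.

We call a bound on $D$ *attainable* if, for one sequence of random codes with $\|X^n\|^2\le n$, it holds for the upper limit of the average distortion at each state. By Fatou's lemma and selection of a realization of the code, the expectation of an attainable bound is at least $ED^*$.

## III. Preliminary Results

### A. Information and Estimation

Let $F(h,\gamma)=\frac2nI(X^n,S^n;Y^n,T^n)$ at state $(h,\gamma)$. Let $\Sigma_X,\Sigma_S,\Sigma_{SX}$ be the blocks of the conditional covariance of $(X^n,S^n)$ given $(Y^n,T^n)$. For any input pair with finite second moments and for positive gains, the I-MMSE relation [15] and the derivative of the MMSE matrix [16, Theorem 2] give
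$$\partial_hF=M,\qquad \partial_\gamma F=D,\tag{2}$$
$$-\partial_hM=\langle\Sigma_X^2\rangle,\qquad-\partial_\gamma D=\langle\Sigma_S^2\rangle,\qquad-\partial_\gamma M=\langle\Sigma_{SX}\Sigma_{SX}^{\mathsf T}\rangle.\tag{3}$$
In our model $F(0,\gamma)=\log g$. The capacity and rate-distortion bounds give $F(h,0)\le\log(1+h)$ and $F\ge\log(1/D)$.

### B. Partially Informed Encoder Lower Bound

A *profile* is a nondecreasing right-continuous function $u:[1,\infty)\to[0,\infty)$. It specifies the precision that the code adds to the side information. Its distortion, rate and cost are
$$D_u(g)=\frac1{g+u(g)},\qquad r(u)=\int_1^\infty\Big(\frac1g-D_u(g)\Big)dg,\qquad\mathcal E(u)=\mathrm E[D_u(G)].$$
Define
$$v(h)=\inf\{\mathcal E(u):r(u)\le\log(1+h)\},\qquad ED_{pi}=\mathrm E[v(H)].$$
This is the bound of [1], written so as to cover every distribution of $\Gamma$. The single-layer profile $yh\,\mathbf 1\{g\ge y\}$ has rate $\log(1+h)$ for each $y\ge1$.

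**Lemma 1.** For every encoder, $1/D(h,g-1)-g$ is a profile of rate at most $\log(1+h)$. Hence $d(h)\ge v(h)$ and $ED^*\ge ED_{pi}$. Every profile of rate at most $\log(1+h)$ satisfies $u(g)\le hg$. Moreover, for $c\ge1$,
$$v(h)\le\frac1{1+h},\qquad v(0)\le(1+h)v(h),\qquad v(h/c)\le c\,v(h).\tag{4}$$

The optimality of one layer in the next lemma is due to [5]. We also need to know how that layer varies with $h$.

**Lemma 2.** Let $\Gamma$ be quasiconcave and $h>0$. Let $\bar g(h)$ be the least $y\ge1$ such that
$$p(y)\ge y(1+h)\int_y^\infty\frac{p(g)}{(g+yh)^2}\,dg,\tag{5}$$
and put $\psi(h)=h\bar g(h)$.

1. The profile $\psi(h)\mathbf 1\{g\ge\bar g(h)\}$ attains $v(h)$.
2. The function $\bar g$ is bounded and nonincreasing, and $\psi$ is nondecreasing.
3. There is a finite nondecreasing function $b$ such that every profile attaining $v(h)$ has rate $\log(1+h)$ and equals $\psi(h)$ on $(b(h),\infty)$.
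4. The function $\bar g$ is constant if and only if $p_\Gamma(0)\ge\mathrm E[G^{-2}]$, and in that case $\bar g\equiv1$.

*Proof:* Both lemmas are proved in Appendix I. ∎

## IV. Layered Hybrid Transmission

We use hybrid coding in the sense of [8], with a tree of codewords and joint decoding as in [6], [2]. The encoder selects a path in the tree that matches the source, and generates the channel input from the path and the source. The receiver decodes as long a prefix of the path as it can, and then estimates the source linearly.

The design parameters are matrices
$$\mathbf C_k=\begin{pmatrix}\alpha_k&\kappa_k\\\kappa_k&\beta_k\end{pmatrix},\qquad\mathbf C_1\succeq\dots\succeq\mathbf C_K\succ0,\qquad\alpha_1\le1.\tag{6}$$
With layer $k$ we associate a line and a residual variance,
$$\ell_k(h)=\frac{1+h\alpha_k}{\beta_k},\qquad w_k=\alpha_k-\frac{\kappa_k^2}{\beta_k}.$$

**Lemma 3.** For any matrices as in (6), the following bound is attainable. At every state such that
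$$\ell_j(h)<gh(1-w_j)\quad\text{for some }j,\tag{7}$$
we have
$$D(h,\gamma)\le\Big(g+\frac{\ell_k(h)}{1+hw_k}\Big)^{-1},\tag{8}$$
where $k$ is the least index minimizing $\ell_k(h)$.

*Proof:* See Appendix II. ∎

The lines can be prescribed almost freely while the residual variances stay small. The idea is to let each refinement enter the source and the channel input with different amplitudes, much as quantization codewords are rescaled in [9].

**Lemma 4.** Let $\phi$ be the minimum of finitely many lines $V+sx$ with $V\ge s>0$. Let $V_k+s_kx$ on $[x_{k-1},x_k]$, where $0=x_0<\dots<x_K$, be its successive pieces on a bounded interval. There are matrices as in (6) with
$$\ell_k(x)=V_k+s_kx,\qquad w_k\le\frac{s_k}{\ell_k(x_k)}.\tag{9}$$

*Proof:* Put $\alpha_k=s_k/V_k$, $\beta_k=1/V_k$ and $t_k=\sqrt{\phi(x_k)/x_k}$. All three sequences decrease, and $\alpha_1\le1$. With $\alpha_{K+1}=0$, let
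$$\kappa_k=\sum_{j=k}^K\frac{\alpha_j-\alpha_{j+1}}{t_j}.$$
For $k<K$, continuity of $\phi$ at $x_k$ gives $\alpha_k-\alpha_{k+1}=t_k^2(\beta_k-\beta_{k+1})$. Therefore
$$\mathbf C_k-\mathbf C_{k+1}=(\beta_k-\beta_{k+1})\begin{pmatrix}t_k^2&t_k\\t_k&1\end{pmatrix}\succeq0.$$
Since $\kappa_k\ge\alpha_k/t_k$, we have $w_k\le\alpha_k(1-s_k/t_k^2)=s_k/\phi(x_k)$. Equality holds for $k=K$, so $\mathbf C_K\succ0$. ∎

## V. Finite SNR Results

### A. Quasiconcave Side Information

**Theorem 1.** If $\Gamma$ is quasiconcave and $H$ is arbitrary, then
$$ED_{pi}\le ED^*\le3\,ED_{pi}.$$

*Proof:* Fix a finite set $\mathcal H\subset(2,\infty)$. For $y\in\mathcal H$ define
$$c_y=\max_{z\in\mathcal H,\ z\ge y}\bar g(z)\Big(1-\frac2z\Big),\qquad f_y(x)=\frac{c_y(y+2x)}3.$$
Clearly $c_y$ is nonincreasing. Also, $yc_y$ is nondecreasing. Indeed, for consecutive $y<y'$, either $c_y=c_{y'}$ or, by Lemma 2,
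$$yc_y=\psi(y)(1-2/y)\le\psi(y')(1-2/y')\le y'c_{y'}.$$
Apply Lemma 4 to $\phi=\min_yf_y$ on $[0,1+\max\mathcal H]$. Fix $h\in\mathcal H$ and $g>\bar g(h)$.

*Decoding.* Let $z\ge h$ attain the maximum defining $c_h$. Then $c_y=c_h$ for $h\le y\le z$, and $c_h\le\bar g(h)(1-2/z)$. Put $x=\max\{h+1,(z-h)/2\}$, and let $\ell_j=f_y$ be a piece of $\phi$ whose interval contains $x$. We claim that
$$\frac{y+2h}{y+2x-2}\le\frac{3h}{h+2x-2}.\tag{10}$$
If $x=h+1$, both sides equal 1. Otherwise $h+2x=z$, and every $y'>h$ has $f_{y'}(x)>f_h(x)$. For $y'\le z$ this holds because $c_{y'}=c_h$. For $y'>z$ it holds because $f_{y'}(x)>y'c_{y'}/3\ge zc_z/3=f_h(x)$. Thus $y\le h$, and (10) follows since its left side increases with $y$.

By (9), $w_j\le2/(y+2x)$. Using (10), $\phi\le f_h$ and $h+2x\ge z$, we obtain
$$\frac{\ell_j(h)}{1-w_j}\le\phi(x)\frac{y+2h}{y+2x-2}\le\frac{c_hh}{1-2/(h+2x)}\le\bar g(h)h<gh.$$
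So (7) holds.

*Estimation.* Now let $\ell_k=f_y$ be the piece in (8). Its interval contains $h$, so (9) gives $hw_k\le1$ and $w_k\le s_k/V_k$. Hence
$$\frac{\ell_k(h)}{1+hw_k}\ge\max\Big\{V_k,\frac{\ell_k(h)}2\Big\}\ge\frac{c_y\max\{y,h\}}3\ge\frac{c_hh}3\ge\frac{\bar g(h)(h-2)}3.$$
The third inequality uses the two monotonicity properties of $c_y$. Since $g>\bar g(h)$, (8) yields
$$D(h,\gamma)\le\frac3{g+\psi(h)}.$$
For $g<\bar g(h)$ we use $D\le1/g$. By Lemma 2, the distortion averaged over $\Gamma$ is at most $3v(h)$, simultaneously for all $h\in\mathcal H$.

*General gains.* For $h\le2$, side information alone gives $v(0)\le3v(h)$ by (4). For $h>2$, round the gain down to $\mathcal H=\{2+i/m:1\le i\le m^2\}$ and let $m\to\infty$. By (4), the resulting bound tends to $3v(h)$. Bounded convergence completes the proof. ∎

### B. Arbitrary Side Information

Without quasiconcavity the optimal profile may have many layers. We then combine nested binning [17] with superposition coding, in the spirit of [11].

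**Theorem 2.** For arbitrary $H$ and $\Gamma$,
$$ED^*\le\Big(25+12\log\frac1{ED_{pi}}\Big)ED_{pi}.$$
In particular, $\log ED^*/\log ED_{pi}\to1$ along every family of distributions for which $ED_{pi}\to0$.

*Proof:* See Appendix III. ∎

## VI. Tightness of the Lower Bound

A stronger converse must relate different channel gains. We use
$$J(h,\gamma)=h-h^2M(h,\gamma)\ge0,$$
the Fisher information per symbol of $Y^n/\sqrt h$ given $T^n$. By (3),
$$\partial_hJ=\langle(h\Sigma_X-I)^2\rangle,\qquad\partial_\gamma J=h^2\langle\Sigma_{SX}\Sigma_{SX}^{\mathsf T}\rangle.\tag{11}$$
Thus $J$ is nondecreasing in both arguments. The next lemma says, roughly, that if $J$ hardly changes with $h$, then it cannot rise and level off in $\gamma$.

**Lemma 5.** Let $0<h_1<h_2$, $0\le\gamma_1<\gamma_2$ and $\sigma>0$. Let $\operatorname{avg}$ denote the log-uniform average over $h\in[h_1,h_2]$. Put
$$\Delta J(\gamma)=J(h_2,\gamma)-J(h_1,\gamma),\qquad W=\int_{\gamma_1}^{\gamma_2}\big(\Delta J(\gamma)+\Delta J(\gamma+\sigma)\big)d\gamma.$$
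Then
$$J(h_1,\gamma_2)-J(h_2,\gamma_1)\le\frac{\gamma_2-\gamma_1}\sigma J(h_2,\gamma_2+\sigma)+\sqrt{\frac{2W\operatorname{avg}[hD(h,\gamma_1)]}{\log(h_2/h_1)}}.\tag{12}$$
The same holds with $(X^n,h,M)$ and $(S^n,\gamma,D)$ exchanged.

*Proof:* Fix $(h,\gamma)$. An extra observation of $S^n$ in independent Gaussian noise of variance $1/\sigma$ raises the side information gain to $\gamma+\sigma$. Let $\Sigma_X^+$ be the resulting conditional covariance of $X^n$, and put
$$\bar\Sigma=\mathrm E[\Sigma_X^+\mid Y^n,T^n],\qquad B=(\Sigma_S+I/\sigma)^{-1/2}\Sigma_{SX}.$$
Comparison with the linear estimator based on the extra observation gives $0\preceq B^{\mathsf T}B\preceq\Sigma_X-\bar\Sigma$. Taking traces,
$$h^2\langle B^{\mathsf T}B\rangle\le J(h,\gamma+\sigma)-J(h,\gamma)\le J(h,\gamma+\sigma).$$
Next, write $h(\Sigma_X-\bar\Sigma)=(h\Sigma_X-I)-(h\bar\Sigma-I)$. The triangle inequality, Jensen's inequality and (11) give
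$$h\langle(B^{\mathsf T}B)^2\rangle^{1/2}\le\sqrt{\partial_hJ(h,\gamma)}+\sqrt{\partial_hJ(h,\gamma+\sigma)}.$$
By (11), $\partial_\gamma J=h^2\langle(\Sigma_S+I/\sigma)BB^{\mathsf T}\rangle$. Applying Cauchy-Schwarz and (3) to the term containing $\Sigma_S$,
$$\partial_\gamma J\le\frac{J(h,\gamma+\sigma)}\sigma+\sqrt{-h\partial_\gamma D}\,\Big(\sqrt{h\partial_hJ(h,\gamma)}+\sqrt{h\partial_hJ(h,\gamma+\sigma)}\Big).$$
Integrate over $\gamma$ and average over $h$. Cauchy-Schwarz and the monotonicity of $J$ give (12). Gaussianity of $S^n$ was not used, so the roles can be exchanged. ∎

The first consequence is a converse to the way uncoded transmission is proved optimal in [1, Theorem 2].

**Theorem 3.** Let $\Gamma$ be quasiconcave, and let $H$ have a positive density on $(0,\infty)$. Then $ED^*=ED_{pi}$ if and only if
$$p_\Gamma(0)\ge\mathrm E\big[(1+\Gamma)^{-2}\big].$$
In that case uncoded transmission is optimal.

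The second shows that Theorem 1 does not extend to all distributions, whatever the constant.

**Theorem 4.** The ratio $ED^*/ED_{pi}$ is unbounded over pairs in which $H$ is bounded and $\Gamma$ takes finitely many values.

*Proof:* Both theorems are proved in Appendix IV. ∎

## VII. High SNR Analysis

As in [1], let $H=\rho H_0$ and $\Gamma=\rho\Gamma_0$, where $H_0$ and $\Gamma_0$ are gamma distributed with mean 1 and shapes $L_c$ and $L_s$. Write the density of $\Gamma_0$ as $c_st^{L_s-1}e^{-L_st}$. The distortion exponent is $-\lim_{\rho\to\infty}\log ED^*/\log\rho$.

By Theorem 3, $ED^*>ED_{pi}$ at every SNR when $L_s>1$. The two nevertheless have the same order.

**Theorem 5.** For all $L_s,L_c>0$, with $\Delta^*$ as in (1) and $\rho\to\infty$,
$$ED^*\asymp\begin{cases}\rho^{-\Delta^*}\log\rho&\text{if }L_c=1-L_s\text{ or }L_c=1-1/L_s,\\\rho^{-\Delta^*}&\text{otherwise.}\end{cases}$$
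Moreover, suppose that $\theta=1-1/L_s$ satisfies $0<\theta<L_c$. Put
$$c_*=\theta^{-1}c_s^{1/L_s}\,\mathrm E[H_0^{-\theta}],\qquad\omega=\frac{\theta(1-\theta)}{(1+\theta)^2}.$$
Then
$$c_*\le\liminf_{\rho\to\infty}\rho^{1+\theta}ED^*\le\limsup_{\rho\to\infty}\rho^{1+\theta}ED^*\le(1+\omega)^\theta c_*<1.06\,c_*.\tag{13}$$

*Proof:* See Appendix V. ∎

The exponent (1) equals the upper bound of [1], which is therefore tight also in the remaining region $L_c<1$, $L_s>1+L_c$. The range of (13) includes a Rayleigh channel with any $L_s>1$.

## VIII. Conclusions

Under quasiconcave side information fading, giving the channel gain to the encoder reduces the expected distortion by a factor of at most 3. For arbitrary fading the reduction can be unbounded, but it never changes the distortion exponent. For Nakagami fading, the order of the distortion is determined for all parameters.

We have not found the exact value of $ED^*$ when the lower bound is strict. The best constant in Theorem 1, which lies in $(1,3]$, also remains open, as does the sharpness of the logarithm in Theorem 2.

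## Appendix I: Proofs of Lemmas 1 and 2

### A. Proof of Lemma 1

By (3), $-\partial_\gamma D\ge D^2$, which is the differential form of Costa's inequality [18]. Hence $1/D-g$ is nondecreasing. It is nonnegative because $D\le1/g$. By (2),
$$\int_0^\gamma\Big(\frac1{1+t}-D(h,t)\Big)dt=F(h,0)-\big(F(h,\gamma)-F(0,\gamma)\big)\le\log(1+h).\tag{14}$$
This proves the first claim.

Let $r(u)\le\log(1+h)$, and put $R(g)=\int_g^\infty(1/t-D_u(t))\,dt$. Monotonicity of $u$ gives $R(g)\ge\log(1+u(g)/g)$. Thus $u(g)\le hg$, which gives the second inequality in (4). The first follows by taking $u\equiv h$.

For the third, note that
$$\int_1^\infty\frac{u}{(g+u)^2}\,dg\ge\int_1^\infty-R'e^{-R}\,dg=1-e^{-r(u)}.$$
Applied to $tu$, this says that $f(t)=r(tu)$ satisfies $tf'(t)\ge1-e^{-f(t)}$. So $(e^{f(t)}-1)/t$ is nondecreasing, and $r(u/c)\le\log(1+h/c)$. Finally, $\mathcal E(u/c)\le c\,\mathcal E(u)$.

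### B. Proof of Lemma 2

The right side of (5) is a weighted mean of $p$ over $[y,\infty)$ and is continuous in $y$. So (5) holds at a mode of $p$, and $y=\bar g(h)$ exists and is at most that mode. Let $\lambda>0$ be the right side of (5) at this $y$. Either $y=1$ or $p(y)=\lambda$. With $b=\max\{g:p(g)\ge\lambda\}$, we have
$$p\le\lambda\text{ on }[1,y),\qquad p\ge\lambda\text{ on }[y,b],\qquad p<\lambda\text{ on }(b,\infty).$$

*Optimality.* Let $\mathcal L=\mathcal E+\lambda r$ and $u_P=P\mathbf 1\{g\ge y\}$. For a profile $u$ of finite rate and $P=u(b)$,
$$\mathcal L(u)-\mathcal L(u_P)=\int_1^\infty(p-\lambda)(D_u-D_{u_P})\,dg\ge0,$$
since the integrand is nonnegative on all three intervals. Equality forces $u=P$ on $(b,\infty)$. Further,
$$(b+P)^2\frac d{dP}\mathcal L(u_P)=\int_y^\infty(\lambda-p(g))\Big(\frac{b+P}{g+P}\Big)^2dg\tag{15}$$
is strictly increasing in $P$ and vanishes at $P=yh$. Thus $u_{yh}$ minimizes $\mathcal L$, and every minimizer equals $yh$ beyond $b$. This proves parts 1 and 3, except for the monotonicity of $b$.

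*Monotonicity.* Let $h_1<h_2$ have single-layer solutions $u_1,u_2$ and multipliers $\lambda_1,\lambda_2$. Replacing $u_1,u_2$ by their pointwise minimum and maximum preserves the sum of the costs and the sum of the rates. Adding the two Lagrangian inequalities gives
$$(\lambda_1-\lambda_2)\big(r(u_1)-r(\min\{u_1,u_2\})\big)\le0.$$
If $\lambda_1>\lambda_2$, then $u_1\le u_2$. Symmetrically, $\lambda_1<\lambda_2$ would give $u_2\le u_1$, contrary to their rates. If $\lambda_1=\lambda_2$, then $p=\lambda_1$ between the two thresholds. So (15) has the same root in both cases, and again $u_1\le u_2$. This proves part 2. It also shows that $\lambda$ is nonincreasing in $h$, so $b$ is nondecreasing.

*Constant threshold.* If $\bar g\equiv y>1$, then $0<p(y)=\lambda\le1/(1+h)$ for all $h$, which is impossible. If $\bar g\equiv1$, letting $h\to0$ in (5) gives $p(1)\ge\mathrm E[G^{-2}]$.

Conversely, assume this inequality. The case $p(1)=\infty$ is immediate. Otherwise, form the integral in (15) with $y=1$, $\lambda=p(1)$ and the corresponding $b$. It is nonnegative at $P=0$ and increasing in $P$. Hence (5) holds at $y=1$ for every $h$.

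## Appendix II: Proof of Lemma 3

*Auxiliary variables.* Put $\Omega_0=I$ and $\Omega_k=\mathbf C_k^{-1}+\operatorname{diag}(0,1)$. Since $\mathbf C_1^{-1}\succeq\operatorname{diag}(1/\alpha_1,0)$, these matrices increase with $k$. Let $(X,S)\sim\mathcal N(0,I)$, and define
$$U_k=(\Omega_k-\Omega_{k-1})^{1/2}(X,S)^{\mathsf T}+N_k$$
with independent $N_k\sim\mathcal N(0,I)$. Given $U^k=(U_1,\dots,U_k)$, the pair $(X,S)$ has covariance $\Omega_k^{-1}$.

Let $O=(Y,T)$ and $\Lambda=\operatorname{diag}(h,\gamma)$. Then
$$2I(S;U^k)=\log\frac{\det\Omega_k}{(\Omega_k)_{11}},\qquad 2I(U^k;O)=\log\frac{\det(I+\Lambda)\det\Omega_k}{\det(\Omega_k+\Lambda)}.$$
With $\Phi_k=\det(\Omega_k+\Lambda)/(\Omega_k)_{11}$, it follows that for $j<k$,
$$I(S;U^k|U^j)-I(U^k;O|U^j)=\tfrac12\log(\Phi_k/\Phi_j).\tag{16}$$
Direct computation gives $\Phi_0=g(1+h)$ and, for $k\ge1$,
$$(\Omega_k)_{11}=\frac1{w_k},\qquad\Phi_k=\ell_k(h)+g(1+hw_k),\qquad\operatorname{Var}(S|U^k,O)=\frac{1+hw_k}{\Phi_k}.$$

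Let $k^*$ be the least minimizer of $\Phi_0,\dots,\Phi_K$. Condition (7) gives $k^*\ge1$. Since $w_k$ is nonincreasing, $k^*$ is at least the index in (8). It therefore suffices to attain $\operatorname{Var}(S|U^{k^*},O)$.

*Codebook and encoder.* We use soft covering and the likelihood encoder [13], [14]. In this appendix $\pi$ denotes product densities of the variables above. Build a tree in which each node at depth $k-1$ has
$$m_k=\big\lceil\exp\big(nI(S;U_k|U^{k-1})+n^{2/3}\big)\big\rceil$$
children. Each child carries a word drawn independently from $\pi(u_k|u^{k-1})$, given the words of its ancestors. Let $Q$ be the law obtained by choosing a uniform leaf and drawing $(X^n,S^n)$ from $\pi(x,s|u^K)$.

For a given codebook, $Q(s)/\pi(s)$ is the average of $e^{\imath_K}$ over the leaves, where $\imath_k=\log(\pi(s|u^k)/\pi(s))$. Keep only the terms with $\imath_k\le nI(S;U^k)+n^{2/3}/2$ for all $k$. By Chebyshev's inequality, the discarded terms have expected $\pi$-integral $o(1)$.

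Kept terms whose paths share no word are independent. If two paths share exactly $k\ge1$ words, the expected product of their terms is at most $\exp(nI(S;U^k)+n^{2/3}/2)$, because $\mathrm E[e^{\imath_K}|u^k]=e^{\imath_k}$ and $\mathrm E[e^{\imath_K}]=1$. Such pairs form a fraction at most $1/(m_1\cdots m_k)$. The kept average thus has variance at most $K\exp(-n^{2/3}/2)$. Hence the expected total variation between $Q(s)$ and $\pi(s)$ tends to zero.

The encoder draws a leaf and $X^n$ from $Q$, conditioned on the codebook and the actual source. The joint law is then within $o(1)$ of $Q$, so probabilities may be computed under $Q$. The encoder sends $X^n/\sqrt{1+n^{-1/3}}$, or zero if this vector has energy above $n$. The latter event has probability $o(1)$. The scaling replaces $h$ by a gain tending to $h$, which the decoder uses below. By continuity, it affects neither the strict inequalities nor the limiting distortion.

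*Decoder.* With $k=k^*$, the decoder seeks a unique path of depth $k$ such that
$$\log\frac{\pi(o|u^k)}{\pi(o|u^j)}\ge nI(U^k;O|U^j)-n^{2/3}\quad\text{for all }0\le j<k.\tag{17}$$
The true path passes with probability tending to one. By Markov's inequality, a path that leaves it after depth $j$ passes with probability at most $\exp(-nI(U^k;O|U^j)+n^{2/3})$. There are at most $\exp(nI(S;U^k|U^j)+o(n))$ such paths. Since $\Phi_k<\Phi_j$, (16) shows that the error probability vanishes.

The decoder then applies $\mathrm E[S|U^k,O]$ symbol by symbol. The empirical squared error converges in probability to $\operatorname{Var}(S|U^k,O)$. Projecting the estimate onto the ball of radius $2\sqrt n$ makes the errors uniformly integrable, and does not increase them when $S^n$ lies in that ball. The bound therefore holds in expectation. The MMSE decoder does at least as well.

## Appendix III: Proof of Theorem 2

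*Nested profiles.* Fix $\epsilon>0$, and let $\mathcal V(t)$ be the minimum of $\mathcal E(u)+\epsilon\int_1^\infty D_u^2\,dg$ subject to $r(u)\le t$. A minimizer exists by Lemma 1, Helly's selection theorem and Fatou's lemma. Its rate equals $t$, since otherwise a small constant could be added to it.

The functions $D_u$ form a convex set, because monotonicity of $u$ reads
$$D_u(g')\le\frac{D_u(g)}{1+(g'-g)D_u(g)}\qquad(g<g'),$$
and the right side is concave in $D_u(g)$. The rate is affine in $D_u$ and the objective is strictly convex. So $\mathcal V$ is strictly convex.

Let $u,u'$ be minimizers for $t<t'$, and put $\delta=t-r(\min\{u,u'\})$. Passing to their minimum and maximum gives
$$\mathcal V(t)+\mathcal V(t')\ge\mathcal V(t-\delta)+\mathcal V(t'+\delta).$$
Thus $\delta=0$, that is, $u\le u'$.

Put $m=\lceil1+\log(1/ED_{pi})\rceil$ and $\eta_i=e^{i-1}-1$. Take the minimizers for $t=0,\dots,m-1$, truncate them at $1/\epsilon$, and round them down to multiples of $\epsilon$. We obtain profiles $u_1\le\dots\le u_m$ with
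$$r(u_i)\le i-1,\qquad\mathcal E(u_i)\le v(\eta_i)+3\epsilon.$$

*Source code.* Use the tree and the leaf selection of Appendix II with scalar variables $U_j=\sqrt\epsilon S+N_j$, $1\le j\le1/\epsilon$. Attach an independent random bit string to each node. Put
$$g_{ij}=\min\{g:u_i(g)\ge j\epsilon\},\qquad R_{ij}=\frac12\log\frac{g_{ij}+j\epsilon}{g_{ij}+(j-1)\epsilon},$$
with $R_{ij}=0$ if the set is empty. Then $R_{ij}$ is nondecreasing in $i$, and $\sum_jR_{ij}=r(u_i)/2$. Stage $i$ of the description extends the known prefix of the string at the selected depth-$j$ node to $n(R_{ij}+\zeta)$ nats, for each $j$. Here $\zeta>0$ is arbitrarily small.

A receiver holding $i$ stages decodes the nodes with $g_{ij}\le g$ in order. It uses the prefix and the one-level version of (17), with $T$ in place of $O$. The expected number of wrong children that pass is at most
$$\exp\big(n[I(S;U_j|U^{j-1},T)-R_{ij}-\zeta]+o(n)\big).$$
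This vanishes, since $I(S;U_j|U^{j-1},T)\le R_{ij}$ for $g\ge g_{ij}$. The receiver attains $D_{u_i}(g)$.

*Channel code.* Send the description, in order, over $m$ Gaussian superposition layers with powers $e^{1-i}-e^{-i}$. Under successive decoding at gain $h\ge me^i$, each of the first $i$ layers supports any rate below
$$\frac12\log\frac{1+me}{1+m}>\frac12\Big(1-\frac1m\Big).$$
Together they carry more than $(i-1)/2$ nats per symbol, which suffices for $i$ stages.

Let $\epsilon\to0$ and use (4). There are three cases.

- If $h<me^2$, the distortion is at most $v(0)\le12m\,v(h)$.
- If $me^i\le h<me^{i+1}$ with $2\le i\le m$, it is at most $v(\eta_i)\le\frac{me^2}{1-e^{-1}}v(h)\le12m\,v(h)$.
- If $h\ge me^{m+1}$, it is at most $v(\eta_m)\le e^{1-m}\le ED_{pi}$.

Hence $ED^*\le(12m+1)ED_{pi}$, which proves the theorem.

## Appendix IV: Converses

### A. Proof of Theorem 3

If the condition holds, Lemma 2 gives $v(h)=\mathrm E[1/(G+h)]$, which $X^n=S^n$ achieves.

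Conversely, take a sequence of codes, indexed by $i$, whose distortions tend to $ED_{pi}$. Since $d_i\ge v$, along a subsequence $d_i(h)\to v(h)$ for all $h$ in a set $\mathcal H$ of full Lebesgue measure. For $h\in\mathcal H$, every Helly limit of the profiles in Lemma 1 attains $v(h)$, once made right-continuous. By part 3 of Lemma 2, for $g>b(h)$,
$$\tilde J_i(h,\gamma):=\gamma-\gamma^2D_i(h,\gamma)\to\frac{\gamma(1+\psi(h))}{\gamma+1+\psi(h)}.\tag{18}$$
For the same reason, the integral in (14) tends to $\log(1+h)-\log(1+\psi(h)/g)$. Since $hM_i(h,\gamma)\le F_i(h,\gamma)-F_i(0,\gamma)$, (14) then gives
$$\limsup_i\gamma M_i(h,\gamma)\le\bar g(h).\tag{19}$$

Take $h_1<h_2$ and $\sigma>0$ with $h_1,h_2,h_2+\sigma\in\mathcal H$. Apply the exchanged form of Lemma 5 to $[h_1,h_2]$ and $[\gamma,e\gamma]$, where $\gamma>b(h_2+\sigma)$. Let $i\to\infty$ and then $\gamma\to\infty$. The average under the square root stays bounded by (19), while $W\to0$ by (18) and bounded convergence. Therefore
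$$\psi(h_2)-\psi(h_1)\le\frac{h_2-h_1}\sigma\big(1+\psi(h_2+\sigma)\big).$$
Letting $\sigma\to\infty$ and $h_1\to0$ gives $\bar g(h_2)\le\inf\bar g$. As $\bar g$ is monotone, it is constant. Part 4 of Lemma 2 finishes the proof.

### B. Proof of Theorem 4

*The distributions.* Let $m$ be a large integer, and set
$$\mu=\sqrt m,\qquad q=m^3,\qquad B=me^{m^6},\qquad a=B^2,\qquad K=\lceil B^2\rceil.$$
For $0\le k\le K$, let $\Gamma=\gamma_k:=a^k-1$ with probability $p_k$ proportional to $q^k$. Put $h_k=qa^k$ and $h_k^-=h_k/m^2$.

Let $1\le k\le K$. For $h\in[mh_k,Bh_k]$, the profile $u\equiv h$ gives
$$v(h)\le\frac{2p_k}h+\frac{2qp_k}{a^{k+1}}\le\frac{4p_k}h=:\bar v(h).$$
At $h_k^-$, use the profile equal to $a^k/m-1$ for $g<a^k$ and to $qa^k/m-a^k$ for $g\ge a^k$. Its rate is at most $\log(a^k/m)+\log(q/m)=\log h_k^-$. Summing its cost over the states below, at and above $\gamma_k$ gives
$$v(h_k^-)\le\frac{2mp_k}{h_k}+\frac{mp_k}{h_k}+\frac{2qp_k}{a^{k+1}}\le\frac{4mp_k}{h_k}=:\bar v(h_k^-).$$

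Let $\nu_k$ be the equal mixture of four laws: the point masses at $h_k^-$, $mh_k$ and $Bh_k$, and the log-uniform law on $[mh_k,Bh_k]$. Let $\nu=K^{-1}\sum_{k=1}^K\nu_k$, and give $H$ the law proportional to $\nu(dh)/\bar v(h)$.

Suppose that a code has distortion at most $(\mu/32)ED_{pi}$. We derive a contradiction for large $m$, uniformly in the block length. We have $\int(d/\bar v)\,d\nu\le\mu/32$. By Markov's inequality, at least half of the indices $k$ are *good*, meaning that
$$d(h_k^-)\le\frac{\mu mp_k}{h_k},\qquad hd(h)\le\mu p_k\ \text{ at }h=mh_k,\ Bh_k,\qquad\operatorname{avg}[hd(h)]\le\mu p_k,\tag{20}$$
where the average is log-uniform on $[mh_k,Bh_k]$.

*Information bounds.* Put $A(h,\gamma)=F(h,\gamma)-F(h,0)\ge0$ and $\delta(h)=\log h-F(h,0)$. By (2), $\delta$ is nondecreasing and
$$\partial_h\big(\delta(h)-A(h,\gamma)\big)=J(h,\gamma)/h^2.\tag{21}$$
For $\gamma\ge\gamma_j$ we have $D(h,\gamma)\le d(h)/p_j$. Integrating and summing a geometric series,
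$$A(h,\gamma_j)\le\frac{2h_jd(h)}{p_j},\qquad A(h,\gamma_j+h_j)\le\frac{3h_jd(h)}{p_j}.\tag{22}$$

For good $k$, we have $F(Bh_k,\gamma_k)\ge\log(Bh_k/\mu)$ and $A(Bh_k,\gamma_k)\le1$. Hence $\delta(Bh_k)\le\log\mu+1$, whereas $\delta(1)\ge-\log2$. Apply this to the largest good index. The intervals $[Bh_k,2Bh_k]$ of the other good indices are disjoint and lie below it. So on one of them $\delta$ increases by only $\epsilon=O(B^{-2}\log m)$. Fix that $k$.

Integrating (21) over this interval gives
$$J(Bh_k,\gamma)\le2Bh_k\big(\epsilon+A(Bh_k,\gamma)\big).$$
With (20) and (22), this yields
$$J(Bh_k,\gamma_k+h_k)\le7\mu h_k,\qquad J(Bh_k,\gamma_{k-1})\le\Big(2B\epsilon+\frac{4\mu q}a\Big)h_k=o(m^{-2})h_k.\tag{23}$$

On the other hand, (20) gives
$$A(h_k^-,\gamma_k)\ge\log\frac{h_k}{\mu m}-\log(2h_k^-)=\log\frac m{2\mu}\ge2,$$
while $A(mh_k,\gamma_k)\le2\mu/m\le1$. The integral of (21) over $[h_k^-,mh_k]$ at $\gamma_k$ is thus at least 1. It is also at most $J(mh_k,\gamma_k)/h_k^-$. Hence
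$$J(mh_k,\gamma_k)\ge h_k/m^2.\tag{24}$$

*The contradiction.* Apply Lemma 5 to $[mh_k,Bh_k]$ and $[\gamma_{k-1},\gamma_k]$ with $\sigma=h_k$. Here $\gamma_k-\gamma_{k-1}\le h_k/q$, so (23) gives $W\le14\mu h_k^2/q$. By (20), $\operatorname{avg}[hD(h,\gamma_{k-1})]\le\mu q$. Dividing (12) by $h_k$ and using (23) and (24),
$$\frac{1-o(1)}{m^2}\le\frac{7\mu}q+\sqrt{\frac{28\mu^2}{m^6}}=O(m^{-5/2}).$$
This fails for large $m$. Hence $ED^*\ge(\sqrt m/32)ED_{pi}$.

## Appendix V: Proof of Theorem 5

### A. Order of the Distortion

Suppose that $\xi\ge0$ has density $\asymp t^{L-1}$ on $(0,1]$, and let $\tau>0$. Direct integration gives
$$\mathrm E[(1+\rho\xi)^{-\tau}]\asymp\rho^{-\min\{\tau,L\}}(\log\rho)^{\mathbf 1\{\tau=L\}}.\tag{25}$$
The same holds if the expectation is restricted to $1\le\rho\xi\le\rho$.

If $L_s\le1$, then $p_\Gamma$ is decreasing, $\bar g\equiv1$, and $ED^*=\mathrm E[1/(1+H+\Gamma)]$ as in [1]. Apply (25) with $\xi=H_0+\Gamma_0$, $L=L_s+L_c$ and $\tau=1$.

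Now let $L_s>1$. Put $\theta=1-1/L_s$ and $z=\rho h^{-1/L_s}$, so that $zh=\rho h^\theta$. For $a>0$,
$$\mathrm E\Big[\frac{\mathbf 1\{\Gamma\le az\}}G\Big]\le\frac{c_sa^{L_s-1}}{(L_s-1)\,zh}.\tag{26}$$
The single layer with threshold $1+z$ therefore gives $v(h)=O(1/(zh))$. Also $v(h)\le\mathrm E[1/\Gamma]=O(1/\rho)$. So $v(h)=O(\rho^{-1}(1+h)^{-\theta})$ uniformly in $h$.

For a matching lower bound, let $1\le h\le\rho$, so that $1\le z\le\rho\le zh$. If $\bar g(h)\ge1+z$, then
$$v(h)\ge\frac{\Pr[\Gamma<z]}{2z}\asymp\frac1{zh}.$$
Otherwise $v(h)\ge\mathrm E[1/(G+2zh)]\ge1/(4zh)$ by Jensen's inequality. Now (25), with $\xi=H_0$ and $\tau=\theta$, gives the stated order for $ED_{pi}$. Theorem 1 transfers it to $ED^*$.

### B. The Leading Constant

For $t>0$,
$$\min_{a>0}\Big(\frac{c_sa^{L_s-1}}{L_s-1}+\frac ta\Big)=\theta^{-1}c_s^{1/L_s}t^\theta.\tag{27}$$

*Lower bound.* Fix $h/\rho>0$ and let $\rho\to\infty$. Then $z\to\infty$, $z/\rho\to0$ and $zh/\rho\to\infty$. Consider a subsequence on which $\bar g(h)/z\to a\in[0,\infty]$. Apply Fatou's lemma to the parts of $v(h)$ below and above the threshold, using the variables $\gamma/z$ and $\gamma/\rho$ respectively. This gives
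$$\liminf zh\,v(h)\ge\frac{c_sa^{L_s-1}}{L_s-1}+\frac1a.$$
By (27) and Fatou's lemma over $H_0$, the first inequality in (13) follows.

*Upper bound.* For $a,x>0$, let $\mathbf C_x$ have entries
$$\alpha_x=\frac\theta{(1-\theta)x},\qquad\beta_x=\frac1{(1-\theta)a\rho x^\theta},\qquad\kappa_x=\frac{2\sqrt{\theta\alpha_x\beta_x}}{1+\theta}.$$
Then
$$-x\frac{d\mathbf C_x}{dx}=\begin{pmatrix}\alpha_x&\sqrt{\theta\alpha_x\beta_x}\\\sqrt{\theta\alpha_x\beta_x}&\theta\beta_x\end{pmatrix}\succeq0,\qquad w_x=\frac\omega x,$$
and $\ell_x$ is the tangent to $h\mapsto a\rho h^\theta$ at $x$.

Fix $0<\epsilon<1$. Let $x$ run over a geometric grid of ratio $1+\epsilon$, from $x_0=\max\{\theta/(1-\theta),1/\epsilon\}$ to the first point beyond $\rho^2$. These matrices satisfy (6). At a grid gain $h$, the minimizing line is $\ell_h$, and (7) holds whenever $\gamma>az/(1-\epsilon)$. By Lemma 3 and (26), the distortion averaged over $\Gamma$ is at most
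$$\frac1{\rho h^\theta}\Big(\frac{c_s}{L_s-1}\Big(\frac a{1-\epsilon}\Big)^{L_s-1}+\frac{1+\omega}a\Big).$$

Rounding a gain down to the grid costs a factor of at most $1+\epsilon$. Gains below $x_0$ contribute $O(\rho^{-1-L_c})=o(\rho^{-1-\theta})$, and gains above $\rho^2$ have exponentially small probability. Let $\rho\to\infty$, then $\epsilon\to0$, and use (27) with $t=1+\omega$. This gives the bound $(1+\omega)^\theta c_*$.

Finally, $\theta\omega$ is largest at $\theta=(\sqrt{17}-3)/2$, where it is below $0.057$. Hence $(1+\omega)^\theta<e^{0.057}<1.06$.
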